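\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\tr[1]{\,{}^t\!{#1}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\defi[1]{\textbf{#1}}
\newcommand\0{\mathbf 0}
\newcommand\1{\mathbf 1}

\title{Rationality of invariant densities for continued fraction algorithms in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mercat proved that a finite extension of the Euclidean algorithm has a rational invariant density exactly when its domains are finite unions of intervals, and that this property is decidable. We consider any number $d$ of coordinates. We give an algorithm that decides rationality for the finite extensions of any recurrent continued fraction algorithm with polyhedral, or even semialgebraic, domains. Under a condition on loops which is automatic for $d\le3$, we show that the density is rational if and only if the domains are polyhedral. Both results apply to the Cassaigne and reverse algorithms, and to the Brun algorithm in every dimension. In contrast, for each $d\ge13$, it is undecidable whether a strongly connected win-lose graph on $d$ letters has a rational invariant density without zeros or poles in the open positive cone.
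\end{abstract}

\tableofcontents

\section{Introduction}

An additive continued fraction algorithm acts on the cone $\R_+^d$ by finitely many linear maps, and a matrices graph is a finite automaton that selects these maps. Several classical algorithms have an invariant density given by rational functions. In this paper, we ask when this happens, and whether it can be read from the graph.

In~\cite{AL}, Arnoux and Labb\'e, building on~\cite{AN}, obtain densities by integrating over certain cones, the domains of a natural extension. In~\cite{Mer}, Mercat automates the search for these domains, and Siukaev~\cite{Siu} gives another method based on dual graphs. For $d\ge3$, the failure of these methods does not show that the density is not rational. For win-lose graphs on two letters, Mercat has a complete answer~\cite[Section~5]{Mer}: the density is rational if and only if the domains are finite unions of intervals, and this is decidable. See also~\cite{Panti} for domains in dimension one. Mercat's criterion is a property of each cone taken separately, and in that form it is false in higher dimension, since the round cone of $\R^4$ gives a rational function.

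We prove three results. The first two concern recurrent graphs, in which almost every expansion contains a block of bounded length with a positive product.
\begin{itemize}
\item The criterion holds in every dimension, with polyhedra in place of intervals, for recurrent graphs that are strongly irreducible or have domains of positive measure (Theorem~\ref{thm:crit}). For $d\ge4$ we need a condition on loops, called thinness.
\item Rationality is decidable, in every dimension, for the finite extensions of any recurrent graph with semialgebraic domains (Theorem~\ref{thm:dec}). Thinness is not needed. The case treated in~\cite{Mer} is that of the graph with one vertex and two letters.
\item The decision theorem does not extend to all win-lose graphs. From $13$ letters on, the existence of a rational density without zeros or poles in the open cone is undecidable, even for strongly connected graphs (Theorem~\ref{thm:undec}).
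\end{itemize}
We do not know whether thinness can be removed from the first result, nor whether rationality is decidable for all recurrent graphs.

Section~\ref{sec:set} contains the definitions, and represents the density as a Laplace transform. In Section~\ref{sec:crit} we prove the criterion, and in Section~\ref{sec:dec} we give the decision algorithm. Section~\ref{sec:ex} checks the hypotheses on classical examples. In Section~\ref{sec:undec}, we encode the word problem of a group in win-lose graphs.

\section{Settings}\label{sec:set}

\subsection{Graphs, densities and domains}

We use the vocabulary of~\cite{Mer}. Let $d\ge2$. A \defi{matrices graph} $G$ is a finite directed graph with set of states $S$. Each edge $e:i\to j$ carries an invertible $d\times d$ matrix $m_e$ with non-negative rational entries. For each $i$, the cones $m_e\R_+^d$ of the edges leaving $i$ partition $\R_+^d$ up to null sets. The algorithm sends $(x,i)$ to $(m_e^{-1}x,j)$ when $x\in m_e\R_+^d$. The infinite path followed by $(x,i)$ is its \defi{expansion}. For a path $w=e_1\cdots e_n$ we put $m_w=m_{e_1}\cdots m_{e_n}$. A \defi{loop} is a non-empty closed path, and a path is \defi{positive} if all entries of its matrix are positive.

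In a \defi{win-lose graph}~\cite{Fou}, each vertex \defi{plays} a non-empty set of coordinates, called letters. It has one edge for each played letter $k$, whose matrix adds $x_k$ to the other played letters.

The transfer operator acts on families $f=(f_i)_{i\in S}$ of non-negative measurable functions on $\R_+^d$, finite almost everywhere and homogeneous of degree $-d$, by
\[
 (Lf)_j=\sum_{e:i\to j}\abs{\det m_e}\,f_i\circ m_e .
\]
An \defi{invariant density} is a non-zero solution of $Lf=f$. It is \defi{rational} if every $f_i$ is a rational function.

Measurable cones $D_i\subseteq\R_+^d$ are \defi{domains} if
\[
 1_{D_j}=\sum_{e:i\to j}1_{\tr{m_e}D_i}\quad\text{almost everywhere.}
\]
Unlike~\cite{Mer}, we always require that they are not all null. We call them \defi{polyhedral} if each is a finite union of simplicial cones, and \defi{semialgebraic} if each is a semialgebraic set, in both cases up to null sets.

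The Laplace transform of a measure $\mu$ on $\R_+^d$ is $\widehat\mu(x)=\int e^{-(x|y)}d\mu(y)$. If it is finite on the open cone, it determines $\mu$. We write $\widehat D$ for the transform of the restriction to $D$ of the Lebesgue measure $\lambda$. The transform of $\tr mD$ is $\abs{\det m}\widehat D\circ m$, so domains give an invariant density $(\widehat D_i)$. Up to a constant, it is the density used in~\cite{AL,Mer}. The simplicial cone generated by $v_1,\dots,v_d$ has transform $\abs{\det(v_1,\dots,v_d)}/\prod_k(v_k|x)$. Hence polyhedral domains give a rational density.

\subsection{Recurrent graphs}

\begin{define}
A matrices graph is \defi{recurrent} if it is strongly connected and if, for some $N$, almost every expansion contains a positive path of length $N$.
\end{define}

Let $\Delta$ be the standard simplex, and let $F$ be the map induced by the algorithm on $\Delta\times S$. Its inverse branch along $w$ has Jacobian $\abs{\det m_w}\abs{m_wx}_1^{-d}$, so $L$ is its transfer operator. The following lemma is the classical bounded distortion argument (see~\cite{Sch}).

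\begin{lemma}\label{lem:rec}
Let $G$ be recurrent. Almost every orbit of $F$ visits any given set of positive measure infinitely often. If $Lg\le g$, then $Lg=g$. Any two invariant densities are proportional.
\end{lemma}

\begin{proof}
Preimages of null sets are null, so almost every expansion has infinitely many prefixes that end with a positive path of length $N$. Call these prefixes good. Positive matrices contract the Hilbert metric, so the cylinders around almost every point shrink to that point. Along a good prefix $w$, the column sums of $m_w$ have uniformly bounded ratios. Hence the Jacobian varies on $\Delta$ by a uniformly bounded factor.

Let $B$ have positive measure, and let $A=\bigcup_nF^{-n}B$. By strong connectedness, $A$ has positive measure at every state. Since $F^{-1}A\subseteq A$, the proportion of $A$ in the cylinder of a good prefix is bounded below. By martingale convergence, $A$ has full measure. So does $\bigcap_nF^{-n}A$, which is the first claim.

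If $r=g-Lg\ge0$, choose $B$ of positive measure with $\int_Bg<\infty$. Then $\int r\sum_n1_B\circ F^n=\int_B\sum_nL^nr\le\int_Bg$, so $r=0$. In the same way, an invariant density cannot vanish on a set of positive measure. Finally, let $f,g$ be invariant densities and $c>0$. Then $L\min(f,cg)\le\min(f,cg)$, so $\min(f,cg)$ is invariant. Thus $(f-cg)_+$ is invariant, and it is either zero or almost everywhere positive. Hence $f/g$ is constant.
\end{proof}

\subsection{Invariant densities from dual measures}

Domains need not exist, so we replace them by measures. The construction is the usual one for chains with complete connections~\cite{IG}, with the transition probabilities of~\cite{Fou}. A \defi{trapping family} is a family of non-zero closed convex cones $K_i\subseteq\R_+^d$ such that $\tr{m_e}K_i\subseteq K_j$ for every edge $e:i\to j$. An example is $K_i=\R_+^d$.

\begin{prop}\label{prop:dual}
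A recurrent graph has an invariant density $f_i=\widehat\mu_i$, finite on the open cone, where the measures $\mu_i$ satisfy
\begin{equation}\label{eq:mu}
 \mu_j=\sum_{e:i\to j}\abs{\det m_e}\,(\tr{m_e})_*\mu_i .
\end{equation}
For every trapping family, $\mu_i$ is supported in $K_i$.
\end{prop}

\begin{proof}
Fix a trapping family and a positive loop $\gamma$ at a state $o$. Let $\mathcal U$ be the set of paths from $o$ in which $\gamma$ occurs exactly once, as a suffix. By Lemma~\ref{lem:rec}, the cones $m_u\R_+^d$, $u\in\mathcal U$, partition $\R_+^d$ up to null sets. Write $\Pi(y)=y_1\cdots y_d$. Integrating $e^{-(x|y)}$ over this partition gives
\[
 \sum_{u\in\mathcal U}p_u(y)=1,\qquad\text{where }p_u(y)=\frac{\abs{\det m_u}\Pi(y)}{\Pi(\tr{m_u}y)} .
\]
The matrices $\tr{m_u}$ act projectively on the compact set $\Delta\cap\tr{m_\gamma}K_o$, which consists of positive vectors. The series converges uniformly there, by Dini's theorem. So the Markov chain with probabilities $p_u$ is Feller, and it has a stationary probability $\nu$.

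Let $\sigma_y$ be the image of the measure $\Pi(y)t^{d-1}dt$ on $\R_+$ under $t\mapsto ty$. It depends only on the ray of $y$, and $\abs{\det m_u}(\tr{m_u})_*\sigma_y=p_u(y)\sigma_{\tr{m_u}y}$. Hence $\sigma=\int\sigma_y\,d\nu(y)$ satisfies $\sigma=\sum_u\abs{\det m_u}(\tr{m_u})_*\sigma$. Put
\[
 \mu_j=\sum_v\abs{\det m_v}(\tr{m_v})_*\sigma,
\]
where $v$ runs over the paths from $o$ to $j$, possibly empty, that do not contain $\gamma$. Adding one edge to such paths gives the non-empty ones and the elements of $\mathcal U$. This proves~\eqref{eq:mu}. Moreover $\mu_j$ is supported in $K_j$.

Fix a path $p$ from $j$ that ends with $\gamma$. Each $vp$ factors uniquely as $uv'$, with $u\in\mathcal U$ and $v'$ a suffix of $p$. Thus, on the open cone,
\[
 \abs{\det m_p}\widehat\mu_j\circ m_p\le\sum_{v'}\abs{\det m_{v'}}\widehat\sigma\circ m_{v'}<\infty .
\]
As $\widehat\mu_j$ is homogeneous of degree $-d$ and non-increasing in each variable, it is finite on the whole open cone. By Lemma~\ref{lem:rec}, the choice of the trapping family changes $(\mu_i)$ only by a constant factor.
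\end{proof}

\begin{lemma}\label{lem:ind}
A recurrent graph has domains if and only if the $\mu_i$ are not all singular. In that case $\mu_i=c\,\lambda|_{D_i}$ for some $c>0$, so the domains are unique up to null sets.
\end{lemma}

\begin{proof}
If domains exist, then $\mu_i=c\,\lambda|_{D_i}$ by uniqueness of the density. Conversely, let $\rho_i$ be the density of the absolutely continuous part of $\mu_i$. It is homogeneous of degree $0$, and $\rho_j=\sum_{e:i\to j}\rho_i\circ\tr{m_e}^{-1}$. For $t\ge0$, the function $a\mapsto(a-t)_+$ is superadditive on $\R_+$. So the transform $g$ of $(\rho-t)_+\lambda$ satisfies $Lg\le g$, and $(\rho-t)_+\lambda$ is a multiple of $\mu$. Taking $t=0$ gives $\mu=\rho\lambda$. A small $t>0$ gives $(\rho-t)_+=\kappa\rho$ with $0<\kappa<1$. Hence $\rho$ takes only the values $0$ and $t/(1-\kappa)$.
\end{proof}

\section{Rational densities and polyhedral domains}\label{sec:crit}

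In this section, we show that a rational density comes from polyhedra.

\begin{define}
A matrices graph is \defi{thin} if it has a trapping family such that, for every loop $w$ at a state $i$, the cone $K_i$ does not contain three linearly independent eigenvectors of $\tr{m_w}$ with the same eigenvalue. It is \defi{strongly irreducible} if at no state the transposed matrices of all loops preserve a common finite union of proper non-zero subspaces.
\end{define}

Every recurrent graph with $d\le3$ is thin. Otherwise some loop has a scalar matrix. Then almost every expansion from its base state repeats this loop forever, and contains no positive path.

\begin{thm}\label{thm:crit}
Let $G$ be a recurrent thin graph which is strongly irreducible or has domains. Its invariant density is rational if and only if $G$ has polyhedral domains.
\end{thm}

The main step is to prove that all poles are hyperplanes.

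\subsection{Stable polynomials}

A homogeneous polynomial $Q$ is \defi{stable} if it does not vanish when all variables have positive real part. Then, for $\xi$ real and $x$ positive, $t\mapsto Q(\xi+tx)/Q(x)$ is monic with only real roots. So $Q$ is a multiple of a real polynomial, and it is hyperbolic. We use the following results of G\aa rding~\cite{Gar}. The component $\Lambda_Q$ of $\{x\in\R^d\mid Q(x)\ne0\}$ containing the positive vectors is a convex cone. The polynomial $Q$ has no zero in $\Lambda_Q+i\R^d$, and it is invariant under translation along every linear subspace contained in $\overline{\Lambda_Q}$.

The next lemma uses the support and phase properties of stable polynomials found in~\cite{COSW}.

\begin{lemma}\label{lem:stable}
Let $Q\in\C[x_1,\dots,x_r]$ be irreducible and stable, and suppose that it depends on every variable. If $Q(a_1x_1,\dots,a_rx_r)=cQ(x)$ with all $a_k>0$, then $a_1=\dots=a_r$.
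\end{lemma}

\begin{proof}
Consider an edge of the Newton polytope of $Q$. Write its primitive direction as $\alpha-\beta$, where $\alpha,\beta\ge0$ have disjoint supports and the same sum $n$. The part of $Q$ supported on this edge is a limit of positive rescalings of $Q$, so it is stable by Hurwitz's theorem. It is a monomial times a polynomial in $x^{\alpha-\beta}$ that has a non-zero root. If $n\ge2$, then $x^{\alpha-\beta}$ takes every non-zero value on the product of right half-planes. Thus $n=1$. So $x^{\alpha-\beta}=x_k/x_l$ for some $k,l$, and $a_k=a_l$.

Write $x=(x',x'')$, where $x'$ consists of the variables with $a_k=a_1$. The degree in $x'$ is constant along every edge, so $Q$ is homogeneous in $x'$ and in $x''$ separately. When $x'$ has positive real parts, $Q(x',\cdot)$ is stable, hence a multiple of a real polynomial. The ratios of its coefficients are rational functions of $x'$ that are real on a complex open set, so they are constant. Thus $Q=Q'(x')Q''(x'')$, and $x''$ is empty by irreducibility.
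\end{proof}

\subsection{Poles of the density}

\begin{prop}\label{prop:poles}
If the density $f$ of a recurrent thin graph is rational, then its denominators are products of linear forms $(v|x)$ with $v\in\R_+^d$.
\end{prop}

\begin{proof}
Let $(K_i)$ be the trapping family given by thinness, and let $K_i^*$ be the dual cones. By Proposition~\ref{prop:dual}, $f_i$ is holomorphic where $\operatorname{Re}x\in\operatorname{int}K_i^*$. So each irreducible factor $Q$ of its reduced denominator is stable, and $\Lambda_Q\supseteq\operatorname{int}K_i^*$. A stable linear form has the required shape, up to a scalar.

Suppose that some factor is not linear. Since $f=Lf$, every non-linear factor at a state $j$ is proportional to $Q\circ m_e$, for an edge $e:i\to j$ and a non-linear factor $Q$ at $i$. There are finitely many factors. So we find a state $i$, a non-linear factor $Q$ at $i$, and a loop at $i$ whose matrix $m$ satisfies $Q\circ m=cQ$.

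Then $m\Lambda_Q=\Lambda_Q$, so the dual cone $C=\Lambda_Q^*\subseteq K_i$ satisfies $\tr mC=C$. Hence $C$ lies in the core $\bigcap_n(\tr m)^n\R_+^d$, studied in~\cite{Pul}. A decreasing intersection of simplices is a simplex~\cite{Bor}, so the core is generated by linearly independent vectors $v_1,\dots,v_r$. The matrix $\tr m$ permutes their rays. Replacing the loop by a power, we may assume that they are eigenvectors.

Now $\overline{\Lambda_Q}=C^*$ contains the cone where all $(v_k|x)\ge0$. By G\aa rding's results, $Q$ is a stable polynomial in the variables $(v_k|x)$. By Lemma~\ref{lem:stable}, the $v_k$ that actually occur in $Q$ have the same eigenvalue. The cone $C$ lies in their span, so $\dim C\le2$ by thinness. But $Q$ is invariant along $C^\perp\subseteq\overline{\Lambda_Q}$. So it is an irreducible complex form in at most two variables. It is therefore linear, a contradiction.
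\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose that $f$ is rational, and write $f_j=P/\prod_{k=1}^n(v_k|x)$. Then $\mu_j=P(\partial)\tau$, where $\tau$ is the image of the Lebesgue measure of $\R_+^n$ under $t\mapsto\sum t_kv_k$. This $\tau$ is a multivariate truncated power: outside a finite union of linear hyperplanes, it has a locally polynomial density~\cite{BHR}. The same holds for $\mu_j$.

Let $W_j$ be the smallest finite union of subspaces containing the support of the singular part of $\mu_j$. It is not $\R^d$. By~\eqref{eq:mu}, $\tr{m_e}W_i\subseteq W_j$ for every edge $e:i\to j$. If $G$ is strongly irreducible, the singular parts therefore vanish. So, under either hypothesis, Lemma~\ref{lem:ind} gives $\mu_j=c\,\lambda|_{D_j}$ for domains $D_j$. The function $1_{D_j}$ is locally polynomial, hence locally constant, outside finitely many hyperplanes. Thus $D_j$ is polyhedral. The converse was seen in Section~\ref{sec:set}.
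\end{proof}

\section{Computation of the density for an extension}\label{sec:dec}

In this section, we decide rationality for finite extensions. Let $G'$ be a matrices graph with states $S'$. We say that $G$ is an \defi{extension} of $G'$ if there is a surjection $\pi:S\to S'$ such that the edges leaving $i$ consist of one edge $i\to i\cdot e$ for each edge $e:\pi(i)\to J$, with the same matrix and with $\pi(i\cdot e)=J$. A strongly connected extension of a recurrent graph is recurrent, and an extension of a thin graph is thin.

A function or distribution is \defi{holonomic} if it is annihilated by a holonomic ideal of differential operators with polynomial coefficients (see~\cite{Oaku}). Rational functions are holonomic.

\begin{thm}\label{thm:dec}
Let $G'$ be a recurrent graph with semialgebraic domains, and let $G$ be a strongly connected extension of $G'$. Then $G$ has domains, and they are semialgebraic if and only if its invariant density is holonomic. There is an algorithm which, given $G$ and $G'$,
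\begin{enumerate}
\item decides whether the domains of $G$ are semialgebraic, and if so computes them;
\item decides whether the density of $G$ is rational, and if so computes it.
\end{enumerate}
\end{thm}

We use the standard algorithms of real algebraic geometry~\cite{BPR}. A semialgebraic set is null exactly when its interior is empty, so being a family of domains is a first-order condition. Hence the domains $D'_J$ of $G'$ can be defined with algebraic coefficients, and they can be found by enumeration.

\subsection{The subset graph}

As in~\cite{Mer}, we read paths backwards with a deterministic automaton. The vertices of the \defi{subset graph} are the pairs $(J,q)$ with $q\subseteq\pi^{-1}(J)$, and we abbreviate $(J,q)$ to $q$. For each edge $e:I\to J$ of $G'$, there is an arrow with label $\tr{m_e}$ from $q$ to
\[
 e^{-1}q=\{i\in\pi^{-1}(I)\mid i\cdot e\in q\}.
\]
Almost every $y\in D'_J$ has a unique itinerary $e_1,e_2,\dots$, where $e_n:I_n\to I_{n-1}$ and $I_0=J$, such that $y\in\tr{m_{e_1}}\cdots\tr{m_{e_n}}D'_{I_n}$ for all $n$. Let $N_q$ be the set of $y\in D'_J$ whose itinerary leads from $q$ to an empty subset. Up to null sets,
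\begin{equation}\label{eq:N}
 N_q\cap\tr{m_e}D'_I=\tr{m_e}N_{e^{-1}q},\qquad N_q=D'_J\cap\bigcap_{j\in q}N_{\{j\}}.
\end{equation}

\begin{lemma}\label{lem:ext}
The cones $D_j=D'_{\pi(j)}\setminus N_{\{j\}}$ are domains of $G$.
\end{lemma}

\begin{proof}
By~\eqref{eq:N}, $D_j$ is the union of the cones $\tr{m_e}D_i$ with $i\cdot e=j$. Thus $1_{D_j}\le\sum1_{\tr{m_e}D_i}$. Sum these inequalities over each fibre of $\pi$. We find that the transform $g$ of the non-negative family $\abs S1_{D'_J}-\sum_{\pi(j)=J}1_{D_j}$ satisfies $Lg\le g$ on $G'$. By Lemma~\ref{lem:rec}, all the inequalities are equalities almost everywhere. Finally, $N_q$ is empty when $q$ is a whole fibre, so the $D_j$ are not all null.
\end{proof}

\subsection{Computation of semialgebraic domains}

The set $N_q$ is an infinite union of cylinders in general. We accelerate this union by using Zariski closures of groups, as is done for invariants of programs in~\cite{HOPW}.

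For a measurable set $E$, let $E^\circ$ be the largest open set contained in $E$ up to a null set. If $E$ is semialgebraic, then $E^\circ$ is semialgebraic, computable, and equal to $E$ up to a null set. Put $O_J=(D'_J)^\circ$, so that $\tr{m_e}O_I\subseteq O_J$.

Consider the group generated by the products of labels along the cycles at $q$. Let $H_q$ be the group of real points of its Zariski closure. Generators are obtained from a spanning tree of the strongly connected component of $q$, and the Zariski closure of a finitely generated subgroup of $GL_d(\mathbb Q)$ is computable~\cite{DJK}.

A \defi{leaf} at $q$ is a connected component of a set $H_qy\cap O_J$. Let $\operatorname{sat}_q(A)$ be the union of the leaves that meet $A$. Apply Hardt's triviality theorem to the family $(H_qy\cap O_J)_y$. It shows that the number of leaves in an orbit is bounded, and that $\operatorname{sat}_q(A)$ is semialgebraic when $A$ is. This set is computable, since a semialgebraic trivialization can be found by enumeration.

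Put $A_q^0=O_J$ if $q$ is empty, and $A_q^0=\emptyset$ otherwise. Then define
\[
 A_q^{n+1}=\operatorname{sat}_q\Big(A_q^n\cup\bigcup_{e:I\to J}\tr{m_e}A^n_{e^{-1}q}\Big).
\]

\begin{prop}\label{prop:sat}
This iteration becomes stationary after finitely many steps. If the domains of $G$ are semialgebraic, its limit $A_q$ equals $N_q$ up to a null set.
\end{prop}

\begin{proof}
Let $\mathcal C$ be a strongly connected component of the subset graph. By induction, we may assume that the iteration is already stationary in the other components reachable from $\mathcal C$. Fix $q_0\in\mathcal C$ and $y\in\R^d$. For $q\in\mathcal C$, let $g$ be the product of labels along a path from $q$ to $q_0$. The coset $gH_{q_0}$ does not depend on the path, and $H_q=gH_{q_0}g^{-1}$. So $X_q=gH_{q_0}y$ is an orbit of $H_q$, and $X_q=\tr{m_e}X_{e^{-1}q}$ for every arrow inside $\mathcal C$.

It follows that the family $(A_q^n\cap X_q)_{q\in\mathcal C}$ determines the next one, by a rule independent of $n$. It is non-decreasing, and it consists of unions of leaves taken among a bounded number of leaves. So it is stationary after a number of steps that does not depend on $y$. This proves the first claim.

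Suppose now that the domains are semialgebraic. By~\eqref{eq:N}, so are all the $N_q$. The set
\[
 B_q=O_J\setminus\big(N_q^\circ\cup(O_J\setminus N_q)^\circ\big)
\]
is semialgebraic and null, so its Zariski closure $Z_q\subset\R^d$ is null. On the open set $\tr{m_e}O_I$, the set $N_q$ agrees almost everywhere with $\tr{m_e}N_{e^{-1}q}$. Therefore
\[
 \tr{m_e}N^\circ_{e^{-1}q}\subseteq N_q^\circ,\qquad\tr{m_e}B_{e^{-1}q}\subseteq B_q,\qquad\tr{m_e}Z_{e^{-1}q}\subseteq Z_q .
\]
In particular, $gZ_q\subseteq Z_q$ for the product $g$ along any cycle at $q$. Equality holds by Noetherianity, so $Z_q$ is invariant under $H_q$.

A leaf is thus either contained in $Z_q$ or disjoint from it. In the second case it avoids $B_q$ and is connected, so it is either contained in $N_q^\circ$ or disjoint from it. By induction on $n$, we get $A_q^n\subseteq N_q^\circ\cup Z_q$. Conversely, $A_q$ contains $\tr{m_{e_1}}\cdots\tr{m_{e_n}}O_{I_n}$ for every path from $q$ to an empty subset. These sets cover almost all of $N_q$.
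\end{proof}

\subsection{The decision algorithm}

\begin{lemma}\label{lem:hol}
Let $D\subseteq\R_+^d$ be a measurable cone. Then $\widehat D$ is holonomic if and only if $D$ is semialgebraic up to a null set. From a semialgebraic $D$, one can compute a holonomic ideal that annihilates $\widehat D$.
\end{lemma}

\begin{proof}
The Laplace transform turns $y_k$ into $-\partial_{x_k}$ and $\partial_{y_k}$ into $x_k$. This substitution preserves holonomic ideals, so we may work with $1_D$. A holonomic system is elliptic outside a proper algebraic subset, and its distribution solutions are analytic there. So a holonomic $1_D$ is locally constant outside such a subset, and $D$ is semialgebraic. Conversely, a semialgebraic set is, up to a null set, a finite disjoint union of sets $\{P_1>0,\dots,P_r>0\}$. Algorithm~1 of~\cite{Oaku} computes a holonomic ideal annihilating the indicator of such a set. We take the intersection of these ideals.
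\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The first assertion follows from Lemmas~\ref{lem:ext} and~\ref{lem:hol}. The algorithm has four steps.
\begin{itemize}
\item Run the iteration until it is stationary, and put $C_j=O_{\pi(j)}\setminus A_{\{j\}}$.
\item Test whether the $C_j$ are domains. If not, stop: by Proposition~\ref{prop:sat} the domains are not semialgebraic, so the density is not holonomic and not rational. Otherwise the $C_j$ are the domains, by Lemma~\ref{lem:ind}.
\item For each $j$, compute a holonomic ideal annihilating $\widehat C_j$. Its rational solutions form a finite-dimensional space, and the algorithm of~\cite[Section~3]{OTT} computes a basis of it.
\item Test whether some family $(f_j)$ of real functions taken in these spaces is non-zero, non-negative on the open cone, homogeneous of degree $-d$, and fixed by $L$. This is a first-order condition on finitely many real coefficients. If there is such a family, return it.
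\end{itemize}
If the density is rational, then $(\widehat C_j)$ passes the last test. Any family that passes it is the invariant density, by Lemma~\ref{lem:rec}.
\end{proof}

\section{Examples}\label{sec:ex}

In this section, we check the hypotheses for classical algorithms.

\begin{cor}
Consider a strongly connected finite extension of the Cassaigne algorithm, of the reverse algorithm, or of the ordered Brun algorithm with any number $d\ge3$ of coordinates. Its density is rational if and only if its domains are polyhedral, and this is decidable.
\end{cor}

Recurrence will follow from one observation. Suppose that a strongly connected graph has a positive path $\gamma$, and an invariant density that is positive and integrable on $\Delta$. The set $A$ of points whose expansion avoids $\gamma$ satisfies $A\subseteq F^{-n}A$, and both sets have the same finite invariant measure. If $A$ were not null, the points that follow $\gamma$ and later enter $A$ would contradict this. So the graph is recurrent.

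\subsection{Cassaigne and reverse}

These are graphs with one state, $d=3$, and a simplicial domain~\cite{AL,Mer}. Their densities
\[
 \frac1{(x_1+x_2)(x_2+x_3)(x_1+x_2+x_3)},\qquad\frac1{(x_1+x_2)(x_1+x_3)(x_2+x_3)}
\]
are integrable on $\Delta$. The product of the two Cassaigne matrices is primitive, and so is the matrix of determinant $2$ of the reverse algorithm. Both graphs are therefore recurrent, and hence thin.

\subsection{Brun}

The algorithm acts on the simplicial cone $x_1\ge\dots\ge x_d\ge0$. Its branch $k$ replaces $x_1$ by $x_1-x_2$ and moves it to position $k$. In the coordinates $x_1-x_2,\dots,x_{d-1}-x_d,x_d$, it is a matrices graph with one state, and the matrix of branch $d$ is primitive. In the original coordinates, the transposed matrices are
\begin{align*}
 y&\mapsto(y_1,y_1+y_2,y_3,\dots,y_d)&&\text{for }k=1,\\
 y&\mapsto(y_1+y_2,y_3,\dots,y_k,y_1,y_{k+1},\dots,y_d)&&\text{for }k\ge2.
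\end{align*}
The cone $D=\{y\ge0\mid y_l\le y_1\text{ for }l\ge3\}$ is a domain (compare~\cite{AN}). Indeed, its first image is the part of $D$ where $y_2\ge y_1$. For $k\ge2$, its $k$-th image is the part where $y_1\ge y_k=\max_{l\ge2}y_l$. We have $\widehat D(x)\le(d-2)!/(x_1^{d-1}x_2)$, which is integrable on the section $x_1=1$. So the graph is recurrent.

We check thinness with the trapping cone $D$. Let $r$ be the largest branch of a loop. If $r=1$, the eigenvectors in $D$ have $y_1=0$, so they form a single ray. If $r\ge2$, the loop fixes $y_{r+1},\dots,y_d$ and acts on $y_1,\dots,y_r$ by a primitive matrix. Indeed, under iteration, positive entries move to the left until $y_1>0$, and then zero entries move to the left until they disappear. An eigenvector in $D$ has $y_1+y_2>0$. So it is the Perron vector, whose eigenvalue exceeds $1$, followed by zeros. There is again at most one ray.

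\section{Construction of win-lose graphs from a word problem}\label{sec:undec}

In this section, we show that no algorithm covers all win-lose graphs. Call a rational function \defi{regular} if it is a quotient of two polynomials that are positive on the open positive cone. The density of a recurrent graph is regular whenever it is rational, by Proposition~\ref{prop:dual}.

\begin{thm}\label{thm:undec}
Let $d\ge13$. It is undecidable whether a win-lose graph on $d$ letters has a regular rational invariant density. This remains true for strongly connected graphs that have a positive path.
\end{thm}

By the Novikov--Boone theorem~\cite{LS}, there is a finitely presented group $\Gamma$ with undecidable word problem. Fix a finite presentation of $\Gamma$ as a monoid, on an alphabet $\Sigma$. From $w\in\Sigma^*$, we build a graph that has a regular rational density if and only if $w=1$ in $\Gamma$. The use of a product of two free groups comes from Mihailova's construction (see~\cite{LS}). For undecidable properties of self-affine sets, see~\cite{JK}.

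We split the letters into five pairs $V,Y,Z,X,X'$ and a block $T$ of $n=d-10\ge3$ letters. The \defi{flow} along an edge $e:i\to j$ is $f_i\circ m_e$. The equation $Lf=f$ says that $f_j$ is the sum of the flows arriving at $j$.

\subsection{Pairs of letters}

A vertex playing a pair $u=(u_1,u_2)$ has two edges, with matrices $\0_u$ and $\1_u$, where
\[
 \0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\1=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Put $U=1/(u_1u_2)$, $s=(u_1+u_2)^{-2}$, and
\[
 a=U\circ\1\0=\frac1{(u_1+u_2)(u_1+2u_2)},\qquad b=U\circ\0\1=\frac1{(2u_1+u_2)(u_1+u_2)}.
\]
Then $U=U\circ\0+U\circ\1$, and $a,b$ both lie between $s/2$ and $s$.

A \defi{delay} on $u$ is a vertex playing $u$ whose edge $\0_u$ returns to itself. Let $\eta,\varphi$ be independent of $u$, and suppose that the delay receives the flow $a(u)\eta$. Then its equation is satisfied by the function
\begin{equation}\label{eq:delay}
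 (U\circ\0)(u)\,\eta+u_2^{-2}\varphi,\qquad\text{with outgoing flow}\quad b(u)\eta+s(u)\varphi .
\end{equation}

The \defi{slope} of a real linear form $pu_1+qu_2$ is $t=q/p\in\R\cup\{\infty\}$. A \defi{$u$-pole} of a rational function is the slope of such a form dividing its reduced denominator. Matrices act on slopes on the right, by composition: $\0$ acts by $t\mapsto t+1$, and $\1$ by $t\mapsto t/(1+t)$. Let $I=[1/2,1]$.

Non-zero powers of $\0^5$ map $\{\abs t<5/2\}$ into $\{\abs t>5/2\}$. Non-zero powers of $\1^5$ map $\{\abs t>2/5\}$ into $\{\abs t<2/5\}$. So every non-trivial reduced word in $\0^5,\1^5$ moves $I$ off itself. We identify the $i$-th letter of $\Sigma$ with $\0^{5i}\1^{5i}$. This embeds the free group $\F$ on $\Sigma$ in $SL_2(\Z)$, and the images of $I$ under $\F$ are pairwise disjoint.

The matrix $R=\0\1\0^{-1}=(\1\0\1^{-1})^{-1}$ adds $1$ to $1/(1+t)$. So the images of $I$ under the powers of $R$ are also pairwise disjoint.

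For a rational function $f$, put
\[
 \delta_uf=f-f\circ\0_u,\qquad\rho_uf=\partial_{u_1}\operatorname{Res}_{u_2=0}\big(f\circ\1_u^{-1}\big).
\]
These operators commute with substitutions in the other variables. We have $\rho_uf=0$ unless $1$ is a $u$-pole of $f$.

\begin{lemma}\label{lem:res}
Suppose that all $u$-poles of $\delta_u\psi$ lie in $[1,2]$. Then all $u$-poles of $\psi\circ\1_u$ lie in $I$, and $\rho_u(\psi\circ\1_u)=-(\delta_u\psi)|_{u_2=0}$.
\end{lemma}

\begin{proof}
Let $t$ be a finite $u$-pole of $\psi$. Let $t_-$ and $t_+$ be the least and greatest $u$-poles of $\psi$ in $t+\Z$. Then $t_-$ and $t_++1$ are $u$-poles of $\delta_u\psi$, so $t=1$. Hence the $u$-poles of $\psi\circ\1_u$ lie in $\{1/2,1\}$.

Expand $\psi=\sum_kc_k(u_1)u_2^k$ as a Laurent series. Then
\[
 \delta_u\psi=-\sum_k\sum_{j\ge1}c_k^{(j)}u_2^{k+j}/j!
\]
has no negative power of $u_2$. By induction, $c_k'=0$ for $k\le-2$. The constant term is therefore $-c_{-1}'$.
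\end{proof}

\subsection{The inner graph}

An element $(\alpha,\beta)$ of $\F\times\F$ acts by $\alpha$ on $Y$ and by $\beta$ on $Z$. Its \defi{value} is the image in $\Gamma$ of $\alpha\beta^{\rm rev}$, where $\beta^{\rm rev}$ is $\beta$ read backwards. Let $(A_k,B_k)$, $1\le k\le r$, be the list of the following pairs of elements of $\Sigma^*\times\Sigma^*$, where $\epsilon$ is the empty word:
\[
 \big((\epsilon,\epsilon),(\epsilon,\epsilon)\big),\qquad\big((\sigma,\epsilon),(\epsilon,\sigma)\big),\qquad\big((v,\epsilon),(v',\epsilon)\big).
\]
Here $\sigma$ runs over $\Sigma$, and $v=v'$ runs over the relations of the presentation. For $1\le k\le r$ and every $\gamma\in\F\times\F$, the elements $\gamma A_k$ and $\gamma B_k$ have the same value. We also put $A_0=(w,\epsilon)$ and $B_0=(\epsilon,\epsilon)$.

The \defi{inner graph} uses only $V,Y,Z$. It is built as follows, with new intermediate vertices on each path.
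\begin{itemize}
\item Two vertices $c,c'$ play $V$. The edge $\1_V$ of $c$ returns to $c$, and the edge $\0_V$ of $c'$ returns to $c'$.
\item For $0\le k\le r$, a vertex $g_k$ plays $V$. It starts a path that spells $\0_VA_k$ and ends at $c$, and a path that spells $\1_VB_k$ and ends at $c'$.
\item A vertex $p$ starts a path that spells $(\1\0)_V(\1\0)_Y(\1\0)_Z$. This path is followed by three successive delays, on $V$, $Y$ and $Z$. The last delay leads to $g_0$.
\end{itemize}
All edges whose endpoint has not been specified are called \defi{exits}. The vertices $p,g_1,\dots,g_r$ are the \defi{inputs}. A \defi{solution} is a family of regular rational functions on the vertices, possibly involving the other letters, that satisfies the equation at every vertex except the inputs. Put $\Omega=U(V)U(Y)U(Z)$.

\begin{prop}\label{prop:nec}
If the inner graph has a solution, then $w=1$ in $\Gamma$.
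\end{prop}

\begin{proof}
Let $\gamma\in\langle R\rangle\times\F\times\F$ act on $(V,Y,Z)$, and define its value by ignoring the first factor. Put $\theta_\gamma(f)=\rho_Z\rho_Y\rho_V(f\circ\gamma^{-1})$. For a given rational $f$, only finitely many $\theta_\gamma(f)$ are non-zero. Indeed, the first component of $\gamma$ must send $1$ to a $V$-pole of $f$, which leaves finitely many choices. For each choice the same argument applies to $Y$, and then to $Z$.

We compute $\theta_\gamma(f_{g_0})$. Write $f_{g_0}=\Psi\circ\1_V\1_Y\1_Z$. The equations at the delays give
\[
 \delta_V\delta_Y\delta_Z\Psi=\chi,\qquad\text{where }\chi=f_p\circ(\1\0)_V(\1\0)_Y(\1\0)_Z .
\]
The numerator and denominator of $\chi$ are positive when each of $V,Y,Z$ lies in the cone $\{u_1+u_2>0,\ u_1+2u_2>0\}$ and the other letters are positive. This cone meets the kernel of every form with slope outside $[1,2]$, including $u_2=0$. So $\chi$, $\chi|_{V_2=0}$ and $\chi|_{V_2=Y_2=0}$ have respectively their $V$-poles, $Y$-poles and $Z$-poles in $[1,2]$.

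Put $\ell_u\psi=\rho_u(\psi\circ\1_u\gamma_u^{-1})$, where $\gamma_u$ is the component of $\gamma$ on $u$. Under the hypothesis of Lemma~\ref{lem:res}, $\ell_u\psi$ equals $-(\delta_u\psi)|_{u_2=0}$ if $\gamma_u=1$, and it is zero otherwise. Apply this to $\delta_Y\delta_Z\Psi$ on $V$, then to $\delta_Z\ell_V\Psi$ on $Y$, then to $\ell_Y\ell_V\Psi$ on $Z$. We obtain
\begin{equation}\label{eq:theta}
 \theta_1(f_{g_0})=-\chi|_{V_2=Y_2=Z_2=0}\ne0,\qquad\theta_\gamma(f_{g_0})=0\quad\text{for }\gamma\ne1 .
\end{equation}

Let $\Theta(f)$ be the sum of the $\theta_\gamma(f)$ over all $\gamma$ of value $w$. Then $\Theta(f\circ A)$ is the sum of the $\theta_\gamma(f)$ over all $\gamma$ such that $\gamma A$ has value $w$. Consequently $\Theta(f\circ R_V)=\Theta(f)$, and $\Theta(f\circ A_k)=\Theta(f\circ B_k)$ for $k\ge1$. With $h=f_c\circ\0_V^{-1}$ and $h'=f_{c'}\circ\1_V^{-1}$, the equations at $c$ and $c'$ read
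\[
 h-h\circ R_V=\sum_{k=0}^rf_{g_k}\circ A_k,\qquad h'-h'\circ R_V^{-1}=\sum_{k=0}^rf_{g_k}\circ B_k .
\]
Applying $\Theta$ and subtracting gives $\Theta(f_{g_0}\circ A_0)=\Theta(f_{g_0}\circ B_0)$. By~\eqref{eq:theta}, the left side is non-zero, and the right side is zero unless $B_0$ has value $w$. Thus $w=1$.
\end{proof}

For the converse, we need bounds that do not depend on the length of a derivation of $w=1$.

\begin{prop}\label{prop:suf}
If $w=1$ in $\Gamma$, the inner graph has a solution in the variables $V,Y,Z$, homogeneous of degree $-6$, such that $f_v\le(2r+3)\Omega$ at every vertex and $f_v\ge\Omega$ at every input.
\end{prop}

\begin{proof}
Put $f_p=\Omega$, and use~\eqref{eq:delay} with $\varphi=0$ at the three delays. Then $f_{g_0}$ is $\Phi=b(V)b(Y)b(Z)$. For $\alpha\in\Sigma^*$, the function $b\circ\alpha$ is the transform of the subcone of $\R_+^2$ with slopes in $I\alpha$. These cones are disjoint, so
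\begin{equation}\label{eq:bound}
 \sum_{\gamma\in\Sigma^*\times\Sigma^*}\Phi\circ\gamma\le\Omega .
\end{equation}

Form a bipartite graph on two copies of $\Sigma^*\times\Sigma^*$. For $k\ge1$ and $\gamma\in\Sigma^*\times\Sigma^*$, an edge $(k,\gamma)$ joins $\gamma A_k$ in the first copy to $\gamma B_k$ in the second. These edges allow us to change copy, to move the cut in the word $\alpha\beta^{\rm rev}$, and to apply a relation at the cut. Since $w=1$, a simple path joins $A_0$ in the first copy to $B_0$ in the second. Its length is odd. Give its edges the signs $-,+,\dots,-$. Let $\varphi_k$ be the signed sum of the $\Phi\circ\gamma$ over the edges $(k,\gamma)$ of this path. The terms cancel at the interior vertices, so
\[
 \sum_{k\ge1}\varphi_k\circ A_k=-\Phi\circ A_0,\qquad\sum_{k\ge1}\varphi_k\circ B_k=-\Phi\circ B_0 .
\]
By~\eqref{eq:bound}, $\abs{\varphi_k}\le\Omega$. Put
\[
 f_{g_k}=2\Omega+\varphi_k\ \ (k\ge1),\qquad f_c=2\sum_{k\ge1}\Omega\circ A_k,\qquad f_{c'}=2\sum_{k\ge1}\Omega\circ B_k,
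\]
and give each intermediate vertex its incoming flow. The equations at $c$ and $c'$ follow from $U=U\circ\0+U\circ\1$. The bounds hold because $\Omega\circ m\le\Omega$ for every win-lose matrix $m$.
\end{proof}

\subsection{Closing the graph}

It remains to join the exits to the inputs without imposing a new constraint. This is done with the free term $\varphi$ in~\eqref{eq:delay}.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $M$ be $2r+3$ times the number of exits, and let $\kappa=1/(4M)$. Let $m_1,\dots,m_n$ be the matrices of a vertex playing $T=(t_1,\dots,t_n)$. Put
\[
 W=\frac1{t_1\cdots t_n},\qquad W_1=W-\sum_jW\circ m_j .
\]
The function $W\circ m_j$ is the transform of the subcone $\{y_j\ge\sum_{l\ne j}y_l\}$ of $\R_+^n$. These cones are disjoint up to null sets, and $W_1$ is the transform of their complement. So $W_1$ is non-increasing in each variable, and
\[
 W_1(T)\ge W_1(\abs T_1,\dots,\abs T_1)=(1-n2^{1-n})\abs T_1^{-n}\ge\tfrac14\abs T_1^{-n}.
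\]
We can therefore compute $r+4$ distinct words $\omega$ in the $m_j$, of a common length $\ell$, such that $W\circ\omega\le\kappa W_1/d$. It suffices that all entries of their products be large. Call these words special. Let $W_*$ be $W$ minus the sum of the $W\circ\omega$ over the non-special words of length $\ell$. Iterating $\sum_jW\circ m_j\le W$ gives $W_*\ge W_1$.

Add two vertices $z,z'$, and send all exits to $z$. The inputs, $z$ and $z'$ are the $r+3$ \defi{targets}. Assign a different special word to each target. Make $z$ the root of a complete tree of depth $\ell$ whose vertices play $T$, and let its branches end as follows.
\begin{itemize}
\item The non-special branches return to $z$.
\item The branch assigned to a target ends at a new delay on $X$, which leads to that target.
\item The remaining special branch ends at a new vertex playing all letters outside $X'$. All its edges go to $z$.
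\end{itemize}
Do the same at $z'$, with $X$ and $X'$ exchanged.

The resulting graph is computable from $w$, and it is strongly connected. Every matrix is entrywise at least the identity, and the vertices in the third item link all the letters. So a path that runs $d$ times through a loop containing every edge is positive. If the graph has a regular rational invariant density, then $w=1$ by Proposition~\ref{prop:nec}.

Conversely, suppose that $w=1$. Take the solution $(f_v)$ of Proposition~\ref{prop:suf}. Its total flow $E$ along the exits satisfies $\kappa E\le\Omega/4$. Write $a,b,s$ for the functions of $X$, and $a',b',s'$ for those of $X'$. We assign the functions
\[
 \kappa ss'W_1f_v\ \text{ to an inner vertex }v,\qquad as'W\Omega\ \text{ to }z,\qquad sa'W\Omega\ \text{ to }z'.
\]
Every other new vertex, except the delays, is given its incoming flow. The vertex in the third item sends back to $z$ a total flow $s'N$, where $N$ is independent of $X'$. By monotonicity, $0\le N\le\frac{d-2}d\kappa sW_1\Omega$. Its counterpart sends to $z'$ a flow $sN'$ with the symmetric properties.

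Consider a target with word $\omega$, and put $\eta=(W\circ\omega)\Omega\le\kappa W_1\Omega/d$. Its two delays receive $as'\eta$ and $sa'\eta$. In~\eqref{eq:delay}, take respectively the free terms $(s'-b')\eta+\psi$ and $(s-b)\eta+\psi'$. Here $\psi\ge0$ must be independent of $X$, and $\psi'\ge0$ independent of $X'$. The two delays then send to the target the total flow
\[
 2ss'\eta+s\psi+s'\psi'.
\]
The equations at the targets hold for the following choices:
\begin{align*}
 \text{at an input }v:&\quad\psi'=0,\quad\psi=s'(\kappa W_1f_v-2\eta);\\
 \text{at }z:&\quad\psi=0,\quad\psi'=aW_*\Omega-N-2s\eta-\kappa sW_1E;\\
 \text{at }z':&\quad\psi'=0,\quad\psi=a'W_*\Omega-N'-2s'\eta .
\end{align*}
The first function is non-negative because $f_v\ge\Omega$. The second is at least $sW_1\Omega\,(\frac12-\kappa-\frac14)\ge0$, and the third is at least $s'W_1\Omega\,(\frac12-\kappa)\ge0$.

All other equations hold by construction. All the assigned functions are rational, regular, and homogeneous of degree $-(2+2+n+6)=-d$. They form the required invariant density.
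\end{proof}

The construction uses the non-uniqueness of invariant densities, through the free terms at the delays. By Lemma~\ref{lem:rec}, this freedom is absent from recurrent graphs.

\end{document}
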